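\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Counting invariant subvarieties]
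{Short proofs of the bounds for invariant subvarieties with small dynamical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a dominant self-morphism $f$ of a variety $X$, let $S_f$ be the set of maximal periodic subvarieties of small dynamical degree which are $f$-invariant, and let $P_f$ be the set of prime divisors in $S_f$. Matsuzawa, Meng, Shibata, Zhang and Zhong proved that
$$\sharp S_{f^n}\le d_1(f)^{n\dim X}(1+o(1))$$
for translated isogenies of algebraic groups and for toric varieties, and that
$$\sharp P_{f^n}\le d_1(f)^n(1+o(1))$$
for projective varieties. We give short proofs of both bounds in the same generality. For the first, the adjoint representation and the binomial theorem replace the structure theory of algebraic groups and all cohomological computations. For the second, we construct a fibration directly from one nef class on a resolution.
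\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Varieties are irreducible, and subvarieties are closed.

Fix a dominant self-morphism $f$ of a variety $X$, with first dynamical degree $d_1(f)$. A subvariety $V$ is \textit{$f$-invariant} if $f(V)$ is a dense subset of $V$, and \textit{$f$-periodic} if it is $f^s$-invariant for some $s\ge1$. In the latter case $V$ has \textit{small dynamical degree}, or is \textit{SDD}, when $d_1(f^s|_V)<d_1(f)^s$. The choice of $s$ does not matter. Among all $f$-periodic SDD subvarieties, consider those which are maximal under inclusion. The $f$-invariant ones form the set $S_f$, and the prime divisors in $S_f$ form the set $P_f$. Matsuzawa, Meng, Shibata, Zhang and Zhong asked how large these sets can be.

\begin{question}[{\cite[Questions 1.1 and 1.3]{MMSZZ}}]\label{ques}
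Are $S_f$ and $P_f$ finite? Is $\sharp S_{f^n}$ at most $d_1(f)^{n\dim X}(1+o(1))$ as $n\to\infty$?
\end{question}

\begin{remark}
The question comes from the study of points of small arithmetic degree and the Kawaguchi--Silverman conjecture \cite{KS16}; see \cite[Section 3]{MMSZZ}. For polarized $f$ one has $S_{f^n}=\Fix(f^n)$, and the proposed bound is the upper half of \cite[Conjecture 1.2.2]{Zha06}. There are general estimates for the number of isolated periodic points (cf.~\cite{DNT17}, \cite{Li26}), but in arbitrary dimension they do not give the leading constant $1$.
\end{remark}

Theorems \ref{main-gp} and \ref{main-pf} are the answers to Question \ref{ques} obtained in \cite{MMSZZ}. Our purpose is to prove them more simply. We know of no earlier proofs besides the original ones, and we use no result of \cite{MMSZZ}. Below, $R_a$ is right multiplication by $a$.

\begin{theorem}[{\cite[Theorem 1.5]{MMSZZ}}; cf.~Theorem \ref{thm-group}]\label{main-gp}
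Suppose that either
\begin{enumerate}
\item $X$ is a connected algebraic group and $f=R_a\circ g$, with $g$ an isogeny and $a\in X$; or
\item $X$ is a toric variety, not necessarily complete, and $f$ is a dominant self-morphism which maps the big torus into itself.
\end{enumerate}
Then $\sharp S_{f^n}\le d_1(f)^{n\dim X}(1+o(1))$ as $n\to\infty$.
\end{theorem}

As in \cite[Section 4]{MMSZZ}, we use the map $(x,y)\mapsto xy^{-1}$ to show that the members of $S_{f^n}$ are cosets of one subgroup $H$. The reduction of (2) to (1) is also taken from that paper. What changes is the counting of the cosets. The original argument treats abelian varieties, tori, unipotent groups and semisimple groups separately. It relies on $\ell$-adic cohomology, formulas for the dynamical degrees on abelian varieties and tori, and automorphism groups of semisimple groups. The cases are then assembled through Chevalley's theorem and equivariant compactifications.

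Two observations make all of this unnecessary. First, $g$ acts linearly on the adjoint group, so $H$ contains every commutator. Second, on any commutative group, the binomial expansion of $(g-\id)^m$ gives
$$d_1(g-\id)^{1/c}\le d_1(g)^{1/c}+1$$
whenever $g$ and $g-\id$ are isogenies, where $c>0$ depends only on the group. Any value of $c$ yields the sharp asymptotic bound. The second step adapts Artin's classical argument for the triangle inequality of an absolute value \cite[Chapter 1]{Art67}.

\begin{theorem}[{\cite[Theorem 1.6]{MMSZZ}}; cf.~Theorem \ref{thm-divisor}]\label{main-pf}
If $X$ is projective and $f:X\to X$ is surjective, then $\sharp P_{f^n}\le d_1(f)^n(1+o(1))$ as $n\to\infty$.
\end{theorem}

Here we keep the plan of \cite[Section 8]{MMSZZ}: take a nef eigenclass $L$, apply the Hodge index theorem to numerical relations among SDD divisors, and descend $f$ to a curve. We work with the condition $L|_D\equiv0$, which passes at once to the strict transform of $D$ on a resolution. Exceptional divisors then never enter the relations. This removes the Weil class group, weak numerical equivalence, and the construction of many pairwise disjoint prime divisors by the negativity lemma. We also do not need the theorem of Bogomolov, Pirutka and Silberstein \cite{BPS16}, from which the original proof obtains its fibration. In the presence of $L$, the short Albanese argument of Totaro \cite[Theorem 2.1]{Tot00} underlying that theorem suffices, and we give it in full.

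Both bounds are optimal, as multiplication maps on elliptic curves show (cf.~\cite[Remark 1.4]{MMSZZ}). Their explicit versions \cite[Theorems 5.7, 5.8 and 8.1]{MMSZZ} are recovered in Remark \ref{rmk-explicit} and Theorem \ref{thm-divisor}. The separate application to polarized endomorphisms in arbitrary characteristic \cite[Theorem 1.9]{MMSZZ} is neither used nor reproved here.

\section{Preliminaries}

\begin{notation}\label{not-degree}
Let $\varphi$ be a dominant rational self-map of a variety $V$ of dimension $d$. With $A$ ample on a normal projective model of $V$, one defines
$$d_1(\varphi):=\lim_{m\to\infty}\big((\varphi^m)^*A\cdot A^{d-1}\big)^{1/m},$$
and $d_1(\varphi):=1$ if $d=0$. A self-map $\psi$ of $W$ is a \textit{factor} of $\varphi$ if $\pi\circ\varphi=\psi\circ\pi$ for some dominant $\pi:V\dashrightarrow W$. The following properties are standard; see \cite{DS05}, \cite{DN11} and \cite[Theorems 1, 2 and 4]{Dan20}.
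\begin{itemize}
\item[(D1)] The number $d_1(\varphi)$ is at least $1$, and does not depend on the model, on $A$, or on extension of $k$. Moreover $d_1(\varphi^m)=d_1(\varphi)^m$.
\item[(D2)] One has $d_1(\varphi\times\varphi')=\max\{d_1(\varphi),d_1(\varphi')\}$, and $d_1(\psi)\le d_1(\varphi)$ for each factor $\psi$ of $\varphi$.
\item[(D3)] Let $\pi:V\to W$ be dominant with irreducible geometric generic fibre $F$. If $\pi\circ\varphi=\pi$, then $d_1(\varphi)=d_1(\varphi|_F)$. This is the product formula with the identity map on the base.
\item[(D4)] One has $\deg\varphi\le d_1(\varphi)^d$, by the Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{Laz04}.
\item[(D5)] If $V$ is projective and $\varphi$ is a morphism, then $d_1(\varphi)$ is the spectral radius of $\varphi^*$ on the space $\N^1(V)$ of $\R$-Cartier divisors modulo numerical equivalence $\equiv$. By \cite{Bir67}, it is an eigenvalue with a nef eigenvector.
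\end{itemize}
\end{notation}

\begin{notation}\label{not-geom}
A \textit{fibration} is a surjective morphism with connected fibres between normal projective varieties. We need four classical facts. In the first three, $Y$ is smooth and projective of dimension $d$ and Picard number $\rho(Y)$.
\begin{itemize}
\item (Hodge index theorem) If $d\ge2$ and $A$ is ample, then the form $x\cdot y\cdot A^{d-2}$ on $\N^1(Y)$ has signature $(1,\rho(Y)-1)$.
\item Every numerically trivial line bundle has a positive power in $\Pic^\circ(Y)$.
\item The abelian varieties $\Alb(Y)$ and $\Pic^\circ(Y)$ are dual, functorially in $Y$, and the image of $Y$ generates $\Alb(Y)$.
\item (Rigidity lemma, \cite[Lemma 1.15]{Deb01}) A morphism of projective varieties which contracts every fibre of a fibration factors through that fibration.
\end{itemize}
\end{notation}

\section{Degrees and isogenies on algebraic groups}

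\begin{notation}
In this section $G$ is a connected algebraic group of dimension $d\ge1$, with identity $e$. Embed $G$ as a locally closed subset of a projective space, and let $A$ be the hyperplane class on its closure $\overline G$. For a morphism of varieties $\varphi:G\to G$, dominant or not, put
$$h(\varphi):=\varphi^*A\cdot A^{d-1}\ge0.$$
This is computed on any normal projective birational model over $\overline G$ on which $\varphi$ extends to a morphism to $\overline G$. Constant maps have $h=0$, and $d_1(\varphi)=\lim h(\varphi^m)^{1/m}$ for dominant $\varphi$.
\end{notation}

The number $h(\varphi)$ is the Weil height of $\varphi$ as a $k(G)$-point of $G$. The next lemma is the usual bound for the height of the image of a point under a morphism, applied to the group law.

\begin{lemma}\label{lem-height}
There is a constant $c>0$ with the following property. If $\varphi(x)=\varphi_1(x)^{\pm1}\cdots\varphi_N(x)^{\pm1}$ for some morphisms $\varphi_i:G\to G$, then
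$$h(\varphi)\le(4N)^c\max_i h(\varphi_i).$$
\end{lemma}

\begin{proof}
Cover $G\times G$ by finitely many open sets, on each of which the maps $xy$ and $xy^{-1}$ are given by bihomogeneous forms without common zero. Let $\ell\ge1$ bound the degrees of all these forms.

Suppose first that $\varphi(x)=\varphi_1(x)\varphi_2(x)^{\pm1}$. One of the open sets meets the image of $(\varphi_1,\varphi_2)$. Substitution into its forms shows that, on a common model, $\ell(\varphi_1^*A+\varphi_2^*A)-\varphi^*A$ is linearly equivalent to an effective divisor. Intersecting with $A^{d-1}$ gives $h(\varphi)\le2^c\max\{h(\varphi_1),h(\varphi_2)\}$, where $2^c:=2\ell$.

In general, form the required inverses as $e\cdot\varphi_i(x)^{-1}$, and then multiply adjacent pairs in $\lceil\log_2N\rceil$ rounds. The total loss is a factor of at most $2^{c(1+\lceil\log_2N\rceil)}\le(4N)^c$.
\end{proof}

\begin{proposition}\label{prop-binomial}
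Let $g:G\to G$ be an isogeny, and let $c$ be as in Lemma \ref{lem-height}.
\begin{enumerate}
\item For every $a\in G$, we have $d_1(R_a\circ g)=d_1(g)$.
\item If $G$ is commutative and $g-\id$ is an isogeny, then
$$\sharp\Ker(g-\id)\le\big(1+d_1(g)^{1/c}\big)^{cd}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each of $(R_a\circ g)^m$ and $g^m$ is the pointwise product of the other with a constant map. Apply Lemma \ref{lem-height} with $N=2$ and take $m$-th roots.

(2) Fix $t>d_1(g)^{1/c}$, and choose $M$ with $h(g^i)\le Mt^{ci}$ for all $i\ge0$. Expand
$$(g-\id)^m=\sum_{i=0}^m(-1)^{m-i}\binom mi g^i.$$
The $i$-th term is a sum of $\binom mi$ copies of $\pm g^i$. By Lemma \ref{lem-height}, its height is at most
$$4^cM\left(\binom mi t^i\right)^c\le4^cM(1+t)^{cm}.$$
Applying the lemma again to the $m+1$ terms, we obtain
$$h\big((g-\id)^m\big)\le16^c(m+1)^cM(1+t)^{cm}.$$
Thus $d_1(g-\id)\le(1+t)^c$, and (D4) gives $\sharp\Ker(g-\id)=\deg(g-\id)\le(1+t)^{cd}$. Now let $t$ decrease to $d_1(g)^{1/c}$.
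\end{proof}

We next find a quotient of $G$ to which Proposition \ref{prop-binomial}\,(2) applies.

\begin{definition}
Let $g$ be an isogeny of $G$ with $\delta:=d_1(g)>1$. We call a subvariety of $G$ \textit{small} if it contains $e$ and is $g$-periodic and SDD. For example, $\{e\}$ is small.
\end{definition}

\begin{proposition}\label{prop-subgroup}
Let $H$ be a small subvariety of the largest possible dimension.
\begin{enumerate}
\item $H$ is a subgroup, it contains every small subvariety, and $g(H)=H$.
\item $H$ is normal, and $Q:=G/H$ is commutative.
\item Let $\bar g$ be the induced isogeny of $Q$. Then $\bar g^n-\id$ is an isogeny for all $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W$ be small, and choose $s$ so that $H$ and $W$ are both $g^s$-invariant. The map $(x,y)\mapsto xy^{-1}$ exhibits $g^s$ on $\overline{HW^{-1}}$ as a factor of $g^s|_H\times g^s|_W$. Hence $\overline{HW^{-1}}$ is small by (D2). It contains $H$, so it equals $H$. Taking $W=H$ shows that $H$ is a subgroup, and then $W\subseteq H$ for every small $W$. Finally, $g(H)$ is small by (D2) and has the same dimension as $H$, so $g(H)=H$.

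(2) In characteristic zero, the differential $dg$ at $e$ is invertible, and $\Ad(G)\subseteq\End(\Lie G)$ is the quotient of $G$ by its centre. We have
$$\Ad(g(x))=dg\circ\Ad(x)\circ(dg)^{-1}.$$
So the self-map $\gamma$ of $\Ad(G)$ induced by $g$ is the restriction of a linear automorphism of $\End(\Lie G)$. It preserves the hyperplane class on the projective closure of $\Ad(G)$, whence $d_1(\gamma)=1$.

The commutator morphism $G\times G\to G$ factors through $\Ad(G)\times\Ad(G)$. Let $W$ be the closure of its image. Then $e\in W$, and $g|_W$ is a factor of $\gamma\times\gamma$. Since $\delta>1$, the subvariety $W$ is small. By (1), $H$ contains all commutators.

(3) Let $H'\subseteq G$ be the preimage of the identity component of $\Ker(\bar g^n-\id)$. It is a connected $g^n$-invariant subgroup, and $g^n$ induces the identity on $H'/H$. Over an algebraic closure $K$ of $k(H'/H)$, the generic fibre of $H'\to H'/H$ is a coset $H_Kb$. Write $g^n(b)=pb$ with $p\in H(K)$. Since $g^n(xb)=g^n(x)pb$, the action of $g^n$ on this coset is conjugate to $R_p\circ g^n|_{H_K}$. By (D3) and Proposition \ref{prop-binomial}\,(1) over $K$,
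$$d_1(g^n|_{H'})=d_1(g^n|_H)<\delta^n.$$
So $H'$ is small, and $H'=H$ by (1). Thus $\Ker(\bar g^n-\id)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{main-gp}}

We first treat groups, and then apply the result to the orbits of a toric variety.

\begin{theorem}\label{thm-group}
Let $g$ be an isogeny of a connected algebraic group $G$, let $f=R_a\circ g$, and assume $\delta:=d_1(f)>1$. Let $Q=G/H$ be as in Proposition \ref{prop-subgroup}, and let $c$ be the constant of Lemma \ref{lem-height} for $Q$. Then, for every $n\ge1$,
$$\sharp S_{f^n}\le\big(1+\delta^{n/c}\big)^{c\dim Q}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop-binomial}\,(1) we have $d_1(g)=\delta$, so $H$ is defined and $H\ne G$. From $f^n(x)=g^n(x)f^n(e)$ we get
$$f^n(x)f^n(y)^{-1}=g^n(xy^{-1}),\qquad f^n(xy)=g^n(x)f^n(y).$$
Take $V\in S_{f^n}$ and $b\in V$. By the first identity and (D2), $\overline{VV^{-1}}$ is small. Hence it lies in $H$, and $V\subseteq Hb$. By the second identity, $HV=Hb$ is $f^n$-invariant, and $f^n|_{Hb}$ is a factor of $g^n|_H\times f^n|_V$. So $Hb$ is SDD, and $V=Hb$ by maximality.

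Therefore $S_{f^n}$ injects into the set of points of $Q$ fixed by the map induced by $f^n$. This set is a fibre of the isogeny $\bar g^n-\id$. Since $d_1(\bar g^n)\le\delta^n$ by (D2), Proposition \ref{prop-binomial}\,(2) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gp}]
Put $\delta:=d_1(f)$. If $\delta=1$, there are no SDD subvarieties, so assume $\delta>1$. Case (1) follows from Theorem \ref{thm-group}, because $c$ is independent of $n$ and $\dim Q\le\dim X$.

For (2), let $T$ be the big torus. A unit on a torus is a scalar multiple of a character, so every dominant self-morphism of a torus is a translate of an isogeny. Write $f|_T=R_a\circ g$. The identity $f(tx)=g(t)f(x)$ holds on $T\times T$, hence on $T\times X$. In particular, $f$ maps each of the finitely many $T$-orbits onto a $T$-orbit.

Fix an orbit $O$, which is isomorphic to a torus. We count those $V\in S_{f^n}$ whose generic point lies in $O$. If there is one, then $f^n(O)=O$, so the least period $s$ of $O$ divides $n$. Choose $x\in O$ and write $f^s(x)=bx$ with $b\in T$. The map $t\mapsto tx$ makes $f^s|_O$ a factor of $R_b\circ g^s$. Hence $d_1(f^s|_O)\le\delta^s$ by Proposition \ref{prop-binomial}\,(1).

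If this inequality is strict, then $\overline O$ is SDD, and $V=\overline O$ by maximality. If it is an equality, then a periodic subvariety of $O$ is SDD for $f^s|_O$ exactly when its closure is SDD for $f$. So $V\cap O\in S_{f^n|_O}$, and case (1), applied to $f^s|_O$, leaves at most $\delta^{n\dim O}(1+o(1))$ choices of $V$. Summing over the orbits finishes the proof, since only $T$ has dimension $\dim X$.
\end{proof}

\begin{remark}\label{rmk-explicit}
The same proof gives explicit exponents. In Proposition \ref{prop-binomial}\,(2), the second use of Lemma \ref{lem-height} costs only a polynomial factor in $m$. So $c$ may be replaced in the conclusion by any $\kappa>0$ such that $h(N\varphi)\le N^\kappa h(\varphi)$ for all $\varphi$ and all $N\ge1$. For a torus in its standard embedding, $\kappa=1$ works. By \cite[Section 1]{Ser79}, every connected commutative algebraic group has a projective embedding in which multiplication by $N$ is given, near each point of the group, by forms of degree $N^2$. For that embedding, $\kappa=2$ works. With $n=1$, the two cases of Theorem \ref{main-gp} therefore give, respectively,
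$$\sharp S_f\le(1+\sqrt\delta)^{2(\dim G-\dim H)}\qquad\text{and}\qquad\sharp S_f\le\sum_O(1+\delta)^{\dim O}.$$
These are \cite[Theorems 5.7 and 5.8]{MMSZZ}, where $H$ is denoted by $G(f)$.
\end{remark}

\section{From the Hodge index theorem to a fibration}

This section involves no dynamics.

\begin{notation}
Let $Y$ be a smooth projective variety of dimension $d\ge2$ and Picard number $\rho$, and let $L\in\N^1(Y)$ be nef and non-zero. A prime divisor $D$ is \textit{null} if $L|_D\equiv0$. Fix an ample divisor $A$ and put $\langle x,y\rangle:=x\cdot y\cdot A^{d-2}$. By the Hodge index theorem, this form is not positive semidefinite on any plane. Since $\langle L,L\rangle\ge0$, it follows that
\begin{equation}\label{hodge}\tag{$*$}
\langle x,L\rangle=0\ \text{ and }\ \langle x,x\rangle\ge0\quad\Longrightarrow\quad x\in\R L.
\end{equation}
If $B$ and $B'$ are effective divisors without common components, then $B\cap B'$ is empty or of pure codimension two. So $\langle B,B'\rangle\ge0$, with equality exactly when they are disjoint.
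\end{notation}

\begin{lemma}\label{lem-relation}
Any $\rho$ distinct null divisors support effective divisors $B_1$ and $B_2$, without common components, such that $B_1\equiv B_2\equiv tL$ for some $t>0$. Each $B_i$ is disjoint from every null divisor which is not one of its components.
\end{lemma}

\begin{proof}
The $\rho$ classes are integral and lie in the hyperplane $L^\perp$, so they satisfy a non-trivial relation with integer coefficients. Separating the signs gives $B_1\equiv B_2$. Both sides are non-zero, since a non-zero effective divisor has positive degree. Now $\langle B_1,B_1\rangle=\langle B_1,B_2\rangle\ge0$, so \eqref{hodge} gives $B_1\equiv tL$, and comparing degrees gives $t>0$. For a null divisor $D$ we have $\langle B_i,D\rangle=t\langle L,D\rangle=0$, which proves the last assertion.
\end{proof}

The division into two cases in the next proof is due to Totaro \cite{Tot00}; see also \cite[Section 2]{BPS16}.

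\begin{proposition}\label{prop-fibration}
Suppose that there are at least $2\rho$ null divisors. Then there are a fibration $\pi:Y\to C$ onto a smooth curve and an ample $\R$-divisor $M$ on $C$ with $L\equiv\pi^*M$. If $n_y$ is the number of components of $\pi^{-1}(y)$, then $\sum_{y\in C}(n_y-1)<\rho$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-relation} to two disjoint sets of $\rho$ null divisors. We obtain pairwise disjoint effective divisors $B_1\equiv B_2$ and $B_3$, all numerically positive multiples of $L$. Passing to multiples, assume that $\xi:=\mathcal O_Y(B_1-B_2)$ lies in $\Pic^\circ(Y)$. We construct a non-constant morphism $\psi$ from $Y$ to a projective variety which contracts each component of $B_3$.

If $\xi$ is torsion, then multiples of $B_1$ and $B_2$ span a base-point-free pencil. The associated morphism $\psi:Y\to\PP^1$ works, because $B_3$ misses one of its fibres.

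If $\xi$ is not torsion, let $E_1,\dots,E_r$ be projective resolutions of the components of $B_3$. The bundle $\xi$ is trivial on each $E_j$, so $\Pic^\circ(Y)\to\prod_j\Pic^\circ(E_j)$ has infinite kernel. Dually, $\prod_j\Alb(E_j)\to\Alb(Y)$ has a non-zero cokernel $Z$. The composite $\psi:Y\to\Alb(Y)\to Z$ works.

In either case, let $F$ be the pullback of an ample divisor on $\psi(Y)$. It is nef and numerically non-zero, and $\langle F,B_3\rangle=0$. By \eqref{hodge}, $F$ is numerically a positive multiple of $L$, hence of $B_3$. So $\langle F,F\rangle=0$, which forces $\psi(Y)$ to be a curve. The Stein factorization of $\psi$ gives $\pi$ and $M$.

Finally, all components of fibres of $\pi$ are null. Discard one component from each fibre. If at least $\rho$ remained, they would support a divisor $B_1$ as in Lemma \ref{lem-relation}. By the last assertion of that lemma and the connectedness of the fibres, $B_1$ would contain a whole fibre. This is a contradiction.
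\end{proof}

\section{Proof of Theorem \ref{main-pf}}

We prove a bound whose error term is independent of $f$. It implies \cite[Theorem 8.1]{MMSZZ}, and does not require $X$ to be normal.

\begin{theorem}\label{thm-divisor}
Let $X$ be a projective variety, and let $\mu:Y\to X$ be a projective resolution which is an isomorphism over a dense open set $U$. Let $b$ be the number of prime divisors of $X$ disjoint from $U$. Then every surjective endomorphism $f$ of $X$ satisfies
$$\sharp P_f\le\big(1+\sqrt{d_1(f)}\big)^2+2\rho(Y)+b.$$
\end{theorem}

\begin{proof}
We may assume $\delta:=d_1(f)>1$. By (D5), there is a non-zero nef class $L_X$ with $f^*L_X\equiv\delta L_X$. For $D\in P_f$, we have $(f|_D)^*(L_X|_D)\equiv\delta L_X|_D$, while $(f|_D)^*$ has spectral radius less than $\delta$. Hence $L_X|_D\equiv0$.

Let $\mathcal P$ be the set of strict transforms of those $D\in P_f$ which meet $U$. Then $\sharp P_f\le\sharp\mathcal P+b$, and the non-zero nef class $L:=\mu^*L_X$ is numerically trivial on each member of $\mathcal P$. If $\sharp\mathcal P<2\rho(Y)$, we are done. Otherwise take $\pi:Y\to C$ and $M$ from Proposition \ref{prop-fibration}. (When $\dim Y=1$, take $\pi=\id$ and $M=L$.)

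Resolve the rational map $f_Y:=\mu^{-1}\circ f\circ\mu$ as $q\circ p^{-1}$, where $p,q:\Gamma\to Y$ are morphisms from a normal projective variety and $p$ is birational. Since $\mu\circ q=f\circ\mu\circ p$, we have
$$(\pi\circ q)^*M\equiv\delta\,(\pi\circ p)^*M.$$
So $\pi\circ q$ contracts every curve in a fibre of the fibration $\pi\circ p$, and hence every such fibre. The rigidity lemma gives $g:C\to C$ with $\pi\circ f_Y=g\circ\pi$, and the displayed relation gives $\deg g=\delta$.

By the Hurwitz formula, $C$ has genus at most one. If $C=\PP^1$, then $\sharp\Fix(g)\le\delta+1$. If $C$ is elliptic, then $g$ is a translate of an isogeny $\alpha$ of degree $\delta$. The degree is a positive definite quadratic form on $\End(C)$ \cite[Corollary III.6.3]{Sil09}, so
$$\sharp\Fix(g)=\deg(\alpha-\id)\le(1+\sqrt\delta)^2.$$

Since $L\equiv\pi^*M$, each $D\in\mathcal P$ is mapped by $\pi$ to a point. This point is fixed by $g$, because $f_Y$ is defined at the generic point of $D$ and fixes it. Therefore
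\[
\sharp\mathcal P\le\sum_{y\in\Fix(g)}n_y<\sharp\Fix(g)+\rho(Y)\le(1+\sqrt\delta)^2+\rho(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-pf}]
If $d_1(f)=1$, then every $P_{f^n}$ is empty. Otherwise, Theorem \ref{thm-divisor} for $f^n$ gives
\[
\sharp P_{f^n}\le\big(1+d_1(f)^{n/2}\big)^2+2\rho(Y)+b=d_1(f)^n(1+o(1)).\qedhere
\]
\end{proof}

\end{document}
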